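\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\slrh}{\widehat{\mathfrak{sl}}_r}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Wheel condition and Macdonald polynomials]
{The wheel condition and Macdonald polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin proved that, at $t^{k+1}q^{r-1}=1$, the
Macdonald polynomials labeled by admissible partitions form a basis of the
ideal of symmetric polynomials satisfying the wheel condition.
We give a short proof of their theorem.
The vanishing on wheels comes from a telescoping product in the dual Cauchy
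identity, and the spanning property from an elementary interpolation argument.
The proof needs no explicit formula for norms, special values or Pieri
coefficients, and no degeneration to roots of unity.
\end{abstract}
\maketitle

\section{Introduction}

On an integrable $\slrh$-module of level $k$, the products of $k+1$ currents
from a suitable commutative family act by zero. These relations lead to the
monomial bases of Primc \cite{P}. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}
found a deformation of the relations, with parameters $q,t$ subject to
$t^{k+1}q^{r-1}=1$. In terms of correlation functions it says that a symmetric
polynomial $f(x_1,\dots,x_n)$ vanishes whenever $k+1$ of its arguments form a
\emph{wheel}:
\begin{equation}\label{wheel}
\begin{gathered}
x_2=tq^{s_1}x_1,\quad\dots,\quad x_{k+1}=tq^{s_k}x_k,\quad
x_1=tq^{s_{k+1}}x_{k+1},\\
s_1,\dots,s_{k+1}\in\Z_{\ge0},\qquad s_1+\cdots+s_{k+1}=r-1 .
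\end{gathered}
\end{equation}
Let $J^{(k,r)}_n$ be the ideal of such polynomials, and let $I^{(k,r)}_n$ be the
span of the Macdonald polynomials $P_\lambda$ with
$\lambda_i-\lambda_{i+k}\ge r$ for $1\le i\le n-k$. The main theorem of
\cite{FJMM} states that $I^{(k,r)}_n=J^{(k,r)}_n$.

The original proof has two parts. The inclusion $I^{(k,r)}_n\subset J^{(k,r)}_n$
is obtained by several inductions, based on the explicit formulas of Pieri and
Lassalle. The dimension of $J^{(k,r)}_n$ in each degree is then bounded by the
method of Feigin and Stoyanovsky \cite{FS}: one degenerates to $t=1$ and $q$ a
root of unity, passes to the dual space, and straightens monomials there.
The simplest earlier proof known to us is due to Kasatani \cite{K1}; see also
\cite{K2,KMSV} for extensions. He simplified the first part by combining the
duality relation with the evaluation formula, and comparing orders of vanishing
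for two auxiliary families of partitions. He retained the method of the second
part.

In this paper we replace both parts, using one observation for each.

The first observation is that $P_\lambda(x)$ is a coefficient of
$\prod_{i,j}(1+x_iy_j)$, and that on a wheel $k+1$ of the factors
$\prod_j(1+x_iy_j)$ combine into a Cauchy kernel in only $r-1$ variables. The
coefficient then vanishes because $\lambda_{n-k}\ge r$. For generic $q,t$ this
last step is the `fat hook' vanishing of Sergeev and Veselov
\cite[Theorem 5.6]{SV}. Their theorem excludes our values of $q,t$, so we
prove what is needed directly. A similar telescoping of the Cauchy kernel is
used in \cite{FJMM} for one-row partitions and $n=k+1$.

The second observation is that an element of $J^{(k,r)}_n$ of degree at most $d$
is determined by its values at the points $(q^{\mu_i}t^{n-i})_{i=1}^n$, where
$\mu$ is admissible and $|\mu|\le d$. This gives the dimension bound at once.
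The proof is the interpolation induction of Sahi \cite{S} and Knop
\cite[Section 2]{Kn}. For arbitrary symmetric polynomials that induction breaks
down at $t^{k+1}q^{r-1}=1$. Inside $J^{(k,r)}_n$ it works, because the points at
which it breaks down lie on wheels.

The plan is as follows. Section \ref{sec:2} lists the facts we quote, all from
Macdonald's book \cite{M}, proves the regularity of the admissible $P_\lambda$,
and states the result as Theorem \ref{thm:main}. The theorem is proved in
Section \ref{sec:3}. In Section \ref{sec:4} we deduce the monomial basis for the
deformed current, and Section \ref{sec:5} contains some comments.

\section{Macdonald polynomials and wheels}\label{sec:2}

\subsection{Preliminaries}\label{subsec:2.1}

In this subsection $q,t$ are indeterminates. We write $\pi_n$ for the set of
partitions with at most $n$ parts, padded by zeros when necessary, $\lambda'$
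for the conjugate of $\lambda$, and $m_\lambda$ for the monomial symmetric
polynomial. Let $T_i$ be the substitution $x_i\mapsto qx_i$, and put
\begin{align*}
D_n(X;q,t)&=\sum_{I\subset\{1,\dots,n\}}X^{|I|}\,t^{|I|(|I|-1)/2}
\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in I}T_i,\\
E_m&=\sum_{i=1}^n x_i^m\,A_i\,\frac{T_i-1}{(q-1)x_i}\quad(m\ge0),
\qquad A_i=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}.
\end{align*}
These operators act on symmetric polynomials with coefficients in $\Z[q,t,X]$.
Indeed, the image of such a polynomial, multiplied by $\prod_{i<j}(x_i-x_j)$, is
an antisymmetric polynomial.

The Macdonald polynomials $P_\lambda(x;q,t)$, $\lambda\in\pi_n$, are homogeneous
and form a basis of $\Q(q,t)[x_1,\dots,x_n]^{S_n}$. We use four standard facts
from \cite[Chapter VI]{M}. Below $y=(y_1,\dots,y_M)$, and $(v;t)_\infty$ is the
formal power series
\begin{equation}\label{euler}
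(v;t)_\infty=\sum_{l\ge0}\frac{t^{l(l-1)/2}(-v)^l}{(1-t)\cdots(1-t^l)},
\qquad (v;t)_\infty=(1-v)\,(tv;t)_\infty .
\end{equation}

\begin{itemize}
\item[(M1)] \cite[(4.7), (4.15)]{M}. The difference $P_\lambda-m_\lambda$ is a
combination of the $m_\mu$ with $\mu<\lambda$ in the dominance order, and
\[
D_n(X;q,t)P_\lambda=\prod_{i=1}^n(1+Xq^{\lambda_i}t^{n-i})\,P_\lambda .
\]
\item[(M2)] (Dual Cauchy identity, \cite[(5.4)]{M}.)
\[
\prod_{i=1}^n\prod_{j=1}^M(1+x_iy_j)
=\sum_{\mu\in\pi_n,\ \mu_1\le M}P_\mu(x;q,t)\,P_{\mu'}(y;t,q).
\]
\item[(M3)] (Cauchy identity, \cite[(4.10), (4.13)]{M}.) The expansion of
\[
\prod_{a=1}^N\prod_{j=1}^M\frac{(qz_ay_j;t)_\infty}{(z_ay_j;t)_\infty}
\]
in the basis $P_\nu(y;t,q)$ involves only $\nu$ with at most $N$ parts.
\item[(M4)] (Pieri rule, \cite[(6.24)]{M}.) The expansion of
$\prod_{j=1}^M(1+vy_j)\cdot P_\nu(y;t,q)$ in the basis $P_\sigma(y;t,q)$
involves only $\sigma$ with $\sigma_j-\nu_j\in\{0,1\}$ for all $j$.
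\end{itemize}

\subsection{Regularity}\label{subsec:2.2}

Fix integers $k\ge1$, $r\ge2$ and a field $K$ of characteristic zero. We
specialize $q,t$ to non-zero elements of $K$ such that, for $a,b\in\Z$,
\begin{equation}\label{res}
q^at^b=1\iff (a,b)=\bigl(s(r-1),\,s(k+1)\bigr)\ \text{ for some }s\in\Z .
\end{equation}
In particular, neither $q$ nor $t$ becomes a root of unity.

The setting of \cite{FJMM} is the case
\begin{equation}\label{qtu}
K=\C(u),\qquad t=u^{(r-1)/g},\qquad q=\omega_1u^{-(k+1)/g},
\end{equation}
where $g=\gcd(k+1,r-1)$ and $\omega=\omega_1^{(r-1)/g}$ is a primitive $g$-th
root of unity. Here \eqref{res} holds: $q^at^b=1$ forces
$(a,b)=\frac pg(r-1,k+1)$ with $p\in\Z$, and for such $(a,b)$ we have
$q^at^b=\omega^p$.

Let $\Oc\subset\Q(q,t)$ be the ring of fractions of polynomials in $q,t$ whose
denominator does not specialize to zero. Specialization is a homomorphism
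$\Oc\to K$, and elements with non-zero image are invertible in $\Oc$. We call a
polynomial or power series \emph{regular} if its coefficients lie in $\Oc$, and
we denote its specialization by the same letter.

A partition $\lambda\in\pi_n$ is \emph{admissible} if
\[
\lambda_i-\lambda_{i+k}\ge r\qquad(1\le i\le n-k).
\]
Then at most $k$ of its parts lie in any interval $[j,j+r-1]$, so that
\begin{equation}\label{conj}
\lambda'_j-\lambda'_{j+r}\le k\qquad(j\ge1).
\end{equation}

Fix an admissible $\lambda$ and an integer $M\ge\lambda_1$, so that
$\lambda'\in\pi_M$. By (M1), the eigenvalue of $D_M(X;t,q)$ on $P_\nu(y;t,q)$ is
\[
\varepsilon_\nu(X)=\prod_{j=1}^M(1+Xt^{\nu_j}q^{M-j}).
\]

\begin{lem}\label{lem:sep}
If $\nu\in\pi_M$ and $\nu\ne\lambda'$, then
$\varepsilon_\nu(X)\ne\varepsilon_{\lambda'}(X)$ after specialization.
\end{lem}

\begin{proof}
Suppose the two are equal, and let $l$ be the largest index with
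$\nu_l\ne\lambda'_l$. Cancelling the factors with $j>l$, we find
$t^{\nu_l}q^{M-l}=t^{\lambda'_i}q^{M-i}$ for some $i\le l$. By \eqref{res},
\[
l-i=s(r-1),\qquad \lambda'_i-\nu_l=s(k+1),
\]
where $s\ge1$ because $\nu_l\ne\lambda'_l$. Hence $l+1\le i+sr$, and
\eqref{conj} gives
\[
\nu_l\ge\nu_{l+1}=\lambda'_{l+1}\ge\lambda'_{i+sr}\ge\lambda'_i-sk=\nu_l+s,
\]
a contradiction.
\end{proof}

For a symmetric polynomial or power series $F(y)$ over $\Q(q,t)$, let $\phi(F)$
be the coefficient of $P_{\lambda'}(y;t,q)$ in $F$. It depends only on the
component of degree $|\lambda|$ in $y$. Any other variables in $F$ are treated
as scalars. By (M2),
\begin{equation}\label{coef}
P_\lambda(x;q,t)=\phi\Bigl(\,\prod_{i=1}^n\prod_{j=1}^M(1+x_iy_j)\Bigr).
\end{equation}

\begin{lem}\label{lem:reg}
If $F$ is regular, then so is $\phi(F)$. In particular, $P_\lambda$ is regular.
\end{lem}

\begin{proof}
We use the usual spectral projector (cf.\ \cite[Lemma 2.1]{K1}). Set
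\[
L=\prod_\nu\frac{D_M(X;t,q)-\varepsilon_\nu(X)}
{\varepsilon_{\lambda'}(X)-\varepsilon_\nu(X)},
\]
where $\nu\ne\lambda'$ runs over the elements of $\pi_M$ of size $|\lambda|$.
By Lemma \ref{lem:sep} we can choose $X\in\Q$ so that all denominators are
invertible in $\Oc$. Then $L$ preserves regularity. For $F$ homogeneous of degree
$|\lambda|$ we have $LF=\phi(F)P_{\lambda'}(y;t,q)$, so $\phi(F)$ is the
coefficient of $m_{\lambda'}(y)$ in $LF$. This proves the first assertion, and
\eqref{coef} gives the second.
\end{proof}

Thus the values $\phi(m_\nu)\in\Oc$ can be specialized. They define a $K$-linear
functional, again called $\phi$, and on regular $F$ the operation $\phi$
commutes with specialization.

\subsection{Statement of the theorem}\label{subsec:2.3}

From now on $q,t$ are specialized unless we say otherwise. Put
$\Lambda_n=K[x_1,\dots,x_n]^{S_n}$ and
\[
I^{(k,r)}_n=\operatorname{span}_K\{P_\lambda(x;q,t)\mid
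\lambda\in\pi_n\text{ is admissible}\}.
\]
This is well defined by Lemma \ref{lem:reg}, and the $P_\lambda$ in question are
linearly independent by (M1).

For $n\ge k+1$ and $s=(s_1,\dots,s_{k+1})$ as in \eqref{wheel}, let
$V_s\subset K^n$ be the linear subspace defined by the equations \eqref{wheel}.
The last equation follows from the others since $t^{k+1}q^{r-1}=1$, so
$x_1,x_{k+2},\dots,x_n$ are coordinates on $V_s$. Define the ideal
\[
J^{(k,r)}_n=\{f\in\Lambda_n\mid f\text{ vanishes on every }V_s\}.
\]
For $n\le k$ there is no condition, and $J^{(k,r)}_n=\Lambda_n$.

\begin{thm}[\cite{FJMM}, for the parameters \eqref{qtu}]\label{thm:main}
Assume \eqref{res}. Then for every $n\ge0$,
\[
I^{(k,r)}_n=J^{(k,r)}_n .
\]
This ideal is preserved by $D_n(X;q,t)$ and by all $E_m$, $m\ge0$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

We abbreviate $I_n=I^{(k,r)}_n$ and $J_n=J^{(k,r)}_n$.

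\subsection{Stability}\label{subsec:3.1}

The space $I_n$ is spanned by eigenfunctions of $D_n(X;q,t)$, so it is preserved
by this operator. For $E_m$ we repeat the direct argument of \cite{FJMM}. It
will not be used in the proof of the equality $I_n=J_n$.

\begin{lem}\label{lem:stab}
We have $E_mJ_n\subset J_n$ for all $m\ge0$.
\end{lem}

\begin{proof}
Let $n\ge k+1$ and $f\in J_n$. By \eqref{res}, none of the linear forms $x_i$ and
$x_i-x_j$ ($i\ne j$) vanishes identically on $V_s$. Since $f=0$ on $V_s$, it is
enough to show that $A_i\,T_if=0$ on $V_s$ for each $i$.

If $i>k+1$, then $x_i\mapsto qx_i$ preserves $V_s$, so $T_if=0$ there. Let
$i\le k+1$, and read $i\pm1$ modulo $k+1$. If $s_i=0$, the factor $tx_i-x_{i+1}$
of $A_i$ vanishes on $V_s$. If $s_i>0$, then $x_i\mapsto qx_i$ maps $V_s$ to
$V_{\tilde s}$, where $\tilde s$ is obtained by replacing $(s_{i-1},s_i)$ with
$(s_{i-1}+1,s_i-1)$. So $T_if=0$ on $V_s$.
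\end{proof}

\subsection{The inclusion}\label{subsec:3.2}

\begin{prop}\label{prop:incl}
We have $I_n\subset J_n$.
\end{prop}

\begin{proof}
We may assume $n\ge k+1$. Let $\lambda$ be admissible, and let $M,\phi$ be as in
Section \ref{subsec:2.2}. First keep $q,t$ as indeterminates, take new variables
$z_1,\dots,z_{r-1}$, and put
\[
F=\prod_{a=1}^{r-1}\prod_{j=1}^M\frac{(qz_ay_j;t)_\infty}{(z_ay_j;t)_\infty}
\ \cdot\prod_{i=k+2}^n\prod_{j=1}^M(1+x_iy_j).
\]
By (M3), the first product involves only $P_\nu(y;t,q)$ with $\nu_r=0$. By (M4),
each of the $n-k-1$ factors $\prod_j(1+x_iy_j)$ raises $\nu_r$ by at most one.
So $F$ involves only $\nu$ with $\nu_r\le n-k-1$. On the other hand,
$\lambda_{n-k}\ge\lambda_n+r\ge r$, which means $\lambda'_r\ge n-k$. Therefore
\begin{equation}\label{hook}
\phi(F)=0 .
\end{equation}
The series $F$ is regular, by \eqref{euler} and because $t$ does not specialize
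to a root of unity. By Lemma \ref{lem:reg}, both \eqref{coef} and \eqref{hook}
remain true after specialization.

Now let $x\in V_s$, and take for $z_1,\dots,z_{r-1}$ the $s_1+\cdots+s_{k+1}$
numbers
\[
-tq^px_i\qquad(1\le i\le k+1,\ \ 0\le p<s_i).
\]
Then in $K[[v]]$,
\[
\prod_{a=1}^{r-1}\frac{(qz_av;t)_\infty}{(z_av;t)_\infty}
=\prod_{i=1}^{k+1}\frac{(-tq^{s_i}x_iv;t)_\infty}{(-tx_iv;t)_\infty}
=\prod_{i=1}^{k+1}\frac{(-x_iv;t)_\infty}{(-tx_iv;t)_\infty}
=\prod_{i=1}^{k+1}(1+x_iv).
\]
The first equality is a telescoping in $p$, the second permutes the numerators
cyclically by \eqref{wheel}, and the third is \eqref{euler}. Hence $F$ becomes
$\prod_{i=1}^n\prod_{j=1}^M(1+x_iy_j)$, and $P_\lambda(x)=\phi(F)=0$.
\end{proof}

\subsection{Interpolation and dimensions}\label{subsec:3.3}

For $\mu\in\pi_n$ put
\[
\bar\mu=(q^{\mu_1}t^{n-1},\,q^{\mu_2}t^{n-2},\,\dots,\,q^{\mu_n})\in K^n .
\]
We need two remarks on these points.

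\begin{itemize}
\item[(a)] \emph{If $\mu$ is not admissible, then every $f\in J_n$ vanishes at
$\bar\mu$.} Indeed, $\mu_i-\mu_{i+k}\le r-1$ for some $i$. Since
$\bar\mu_j=tq^{\mu_j-\mu_{j+1}}\bar\mu_{j+1}$, the coordinates
$\bar\mu_{i+k},\dots,\bar\mu_{i+1},\bar\mu_i$ form a wheel, with
$s_{k+1}=r-1-(\mu_i-\mu_{i+k})$.
\item[(b)] \emph{If $\mu$ is admissible, then $q\bar\mu_i\ne1$ for all $i$.}
Otherwise \eqref{res} gives $\mu_i+1=s(r-1)$ and $n-i=s(k+1)$ with $s\ge1$.
This contradicts $\mu_i\ge\mu_{i+sk}+sr\ge sr$.
\end{itemize}

\begin{prop}\label{prop:int}
Let $f\in J_n$ have total degree at most $d$. If $f(\bar\mu)=0$ for all
admissible $\mu\in\pi_n$ with $|\mu|\le d$, then $f=0$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $d$. The cases $n=0$ and $d<0$
are trivial. By (a), $f(\bar\mu)=0$ for \emph{all} $\mu\in\pi_n$ with
$|\mu|\le d$.

The polynomial $f(tx_1,\dots,tx_{n-1},1)$ lies in $J_{n-1}$ and has degree at
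most $d$. Its value at $\bar\nu\in K^{n-1}$, for $\nu\in\pi_{n-1}$, is
$f(\bar\mu)$ with $\mu=(\nu,0)$. So it is zero by induction on $n$. Thus $f$ is
divisible by $x_n-1$, and by symmetry we can write
\[
f(qx_1,\dots,qx_n)=h(x)\prod_{i=1}^n(qx_i-1),
\qquad h\in\Lambda_n,\quad\deg h\le d-n .
\]
On each linear space $V_s$ the left hand side vanishes, while
$\prod_i(qx_i-1)$ is a non-zero polynomial, as one sees at the origin. Hence
$h\in J_n$.

Let $\mu$ be admissible with $|\mu|\le d-n$. Then $q\bar\mu$ is the point
attached to $(\mu_1+1,\dots,\mu_n+1)$, so $f(q\bar\mu)=0$. By (b),
$h(\bar\mu)=0$. Induction on $d$ gives $h=0$.
\end{proof}

Let $N_d$ be the number of admissible $\mu\in\pi_n$ with $|\mu|\le d$. By
Proposition \ref{prop:int}, the elements of $J_n$ of degree at most $d$ form a
space of dimension at most $N_d$. By Proposition \ref{prop:incl}, this space
contains the $N_d$ linearly independent polynomials $P_\lambda$ with $\lambda$
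admissible and $|\lambda|\le d$. So they form a basis of it. As $d$ is arbitrary,
$I_n=J_n$. Together with Section \ref{subsec:3.1}, this proves
Theorem \ref{thm:main}.\qed

\section{The monomial basis}\label{sec:4}

We record how the statement about currents in \cite{FJMM} follows from the
theorem. Let $R=K[e_0,e_1,\dots]$ and $e(\zeta)=\sum_{i\ge0}e_i\zeta^i$. Let
$\mathcal J\subset R$ be the ideal generated by the coefficients of the series
$e(w_1\zeta)\cdots e(w_{k+1}\zeta)$, for all wheels $(w_1,\dots,w_{k+1})$ with
$w_1=1$.

\begin{cor}
The monomials $e_\mu=e_{\mu_1}\cdots e_{\mu_n}$, with $n\ge0$ and $\mu\in\pi_n$
admissible, form a basis of $R/\mathcal J$.
\end{cor}

\begin{proof}
Let $R_n$ be the span of all $e_\mu$, $\mu\in\pi_n$. Pair it with $\Lambda_n$ by
$\langle e_\mu,m_\nu\rangle=\delta_{\mu\nu}$. Then
$\langle e(x_1)\cdots e(x_n),f\rangle=f(x)$, so the annihilator of
$\mathcal J\cap R_n$ is $J_n$. Thus $R_n/(\mathcal J\cap R_n)$ and $J_n$ are dual
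in each degree. By Theorem \ref{thm:main} the admissible $P_\lambda$ form a basis
of $J_n$, and by (M1) the matrix $\langle e_\mu,P_\lambda\rangle$ with admissible
indices is unitriangular.
\end{proof}

\section{Discussion}\label{sec:5}

The only property of $q,t$ used above is \eqref{res}. It continues to hold when
the indeterminate $u$ in \eqref{qtu} is replaced by any non-zero complex number
that is not a root of unity. So Theorem \ref{thm:main} is valid over $\C$ for
all these values. The proofs in \cite{FJMM,K1} treat an indeterminate $u$, which
they specialize further in order to bound the dimension.

That further specialization gives \cite{FJMM} a by-product, namely the monomial
basis at $t=1$ and $q$ a primitive $(r-1)$-th root of unity. It is not part of
Theorem \ref{thm:main}, and our argument does not reprove it, since \eqref{res}
fails at that point.

Our argument has a different by-product. The dimension count shows that the
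injective evaluation map of Proposition \ref{prop:int} is bijective. Hence
arbitrary values at the points $\bar\mu$, with $\mu$ admissible and $|\mu|\le d$,
are taken by exactly one polynomial of degree at most $d$ satisfying the wheel
condition. For a related ideal in the Jack case, a basis built from
interpolation polynomials is given in \cite{KMSV}.

\end{document}
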